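\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Closing the Logarithmic Gap for Upper Tails in Sparse Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How unlikely is it that a random $d$-regular graph on $n$ vertices, with $p=d/n\to0$, has $1+\delta$ times its expected number of copies of a fixed graph $K$? Gunby found the logarithm of this probability up to a factor of $\log(1/p)$, and found it asymptotically under a structural hypothesis on $K$. We remove both the gap and the hypothesis. For every $K$ with more edges than vertices in its $2$-core, the logarithm is
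\[-(\rho_*+o(1))\,n^2p^{2+\gamma}\left(\log\tfrac1p\right)^{1-\beta}\left(\log\log\tfrac1p\right)^{\beta},\]
where $\gamma$ and $\beta$ are invariants of $K$ and $\rho_*$ solves an explicit optimization problem in four variables. Every rational $\beta\in[0,1)$ occurs. The formula holds whenever it is of larger order than $d\log(1/p)$, and this condition cannot be relaxed in general.
\end{abstract}
\maketitle

\section{Introduction}
Fix a graph $K$, and choose $G_n^d$ uniformly among the $d$-regular graphs on $[n]$. What is the cheapest way for $G_n^d$ to acquire twice its usual number of copies of $K$? Depending on $K$, one might make a few vertices share a neighborhood, plant a clique, or raise the density of some region without filling it. How many such mechanisms are needed, and what does the best combination cost?

\subsection{Earlier Work on $G(n,p)$}
For the Erd\H{o}s--R\'enyi graph, Janson, Oleszkiewicz, and Ruci\'nski \cite{JOR} used high moments to find the logarithmic upper tail of every subgraph count up to a factor of $\log(1/p)$. Sharp results came from reducing the question to a variational problem. This was done by Chatterjee and Varadhan \cite{CV} for fixed $p$, and for $p\to0$ in a series of works including \cite{CDembo,CD,CDP}. The sparse variational problem was solved by Lubetzky and Zhao \cite{LZ} for cliques, and by Bhattacharya, Ganguly, Lubetzky, and Zhao \cite{BGLZ} in general.

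Harel, Mousset, and Samotij \cite{HMS} showed that high moments can also give the sharp constant. Their method was extended to all connected regular graphs by Basak and Basu \cite{BB}. For connected irregular graphs of maximum degree $\Delta$, the range $p\gg n^{-1/\Delta}$ was reached by Basak and Karmakar \cite{BK1} and by Cohen Antonir, Harel, Mousset, and Samotij \cite{CHMS}. The latter work goes further, into a range where the number of positions for the planted structure affects the answer.

\subsection{Earlier Work on $G_n^d$}
Write $p=d/n$. Bhattacharya and Dembo \cite{BD} found the asymptotics for graphs with a regular $2$-core, for $p$ above a certain power of $n$. For connected regular $K$, Basak and Karmakar \cite{BK2} recently covered essentially all $d=o(n)$ above the appearance threshold.

The strongest result we know for general $K$ is due to Gunby \cite{G}, who counted homomorphisms. He introduced an invariant $\gamma=\gamma(K)$ and showed that the negative logarithm of the upper tail probability lies between constant multiples of
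\[n^2p^{2+\gamma}\qquad\text{and}\qquad n^2p^{2+\gamma}\log\tfrac1p,\qquad\text{provided that}\quad (n^{-1}\log n)^{\frac1{2e(K)-2-\gamma}}\ll p\ll1.\]
He obtained the asymptotics when certain subgraphs of $K$ have no \emph{bad edges}. He also solved one example with a bad edge, the graph $K_0$ formed by adding an edge to the larger side of $K_{2,4}$. There the order is $n^2p^3(\log\frac1p)^{2/3}(\log\log\frac1p)^{1/3}$, which matches neither bound. The remaining graphs with bad edges were left with a logarithmic gap.

\subsection{New Results}
Theorem \ref{main} gives the asymptotics for every $K$ with $\gamma(K)>0$. The only graphs this leaves out are forests, whose counts are essentially deterministic, and graphs whose $2$-core is a disjoint union of cycles, whose rate is known \cite{BD,G,BK2}.

Bad edges turn out to act in two ways. If $\gamma\notin\{1,2\}$, then $n^2p^{2+\gamma}\log\frac1p$ is always the right order, but the constant can be smaller than the one given by planting. If $\gamma\in\{1,2\}$, the order itself can drop, and the power of $\log\frac1p$ can be any rational number in $(0,1]$.

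We also enlarge the range of $p$, including for the irregular graphs that were already understood. For $K_{2,3}$, the range in \cite{G} is $p\gg(n^{-1}\log n)^{2/19}$. Ours is $p\gg n^{-1/3}$ for homomorphisms and $p\gg n^{-2/3}$ for copies, and the formula for copies is false when $p=\Theta(n^{-2/3})$. We do not determine the rate below our range. For connected regular $K$, the range of \cite{BK2} is larger than ours.

\subsection{Ideas}
We work directly in $G_n^d$, with no graphon problem in between. Following \cite{JOR,HMS}, and \cite{BK2} in the regular model, we use high moments to find a small subgraph $F$ that accounts for the excess copies. It then remains to show that such an $F$ is unlikely to appear.

Assign to each vertex of $F$ a \emph{scale}, essentially the logarithm of its degree. We prove a stability version of Gunby's H\"older inequality: in almost every relevant copy, the scales nearly solve a linear program dual to fractional matching. The probabilistic price of an edge is an affine function of the scales of its ends. We may therefore round all scales to $\{0,\frac12,1\}$ at a random threshold without changing the expected price. This reduces arbitrary configurations to ones with three vertex classes. When $\gamma\in\{1,2\}$ some edges have price zero to first order, and a second use of the stability result finds their true price, of order $\log\log\frac1p$.

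\begin{conventions}
Asymptotic notation refers to $n\to\infty$, and $dn$ is always even. Implied constants may depend on $K$, $\delta$, and any fixed small parameters. The graph $K$ has no isolated vertices, and its subgraphs are identified with their edge sets. We write $N(H,F)$ for the number of injective homomorphisms (\emph{embeddings}) from $H$ to $F$, and $d_F(i)$ for the degree of $i$ in $F$.
\end{conventions}

\section{Main Theorems}\label{mainsec}
We first recall some notions from \cite{G}. A \emph{fractional matching} of $H$ is a nonnegative weighting $\nu$ of its edges with total at most $1$ at each vertex. Let $c(H)$ be the largest total weight of a fractional matching; by duality, this is also the fractional vertex cover number. An edge is \emph{bad} if it has weight $1$ in every maximum fractional matching. Put
\[\gamma=\gamma(K)=\max_{\emptyset\ne H\subseteq K}\frac{e(H)-v(H)}{c(H)}.\]
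Thus $\gamma>0$ exactly when the $2$-core of $K$ has more edges than vertices. A nonempty $H\subseteq K$ is \emph{contributing} if it attains this maximum and has minimum degree at least $2$.

Our answer is expressed through vertex covers that may leave some edges uncovered, at a penalty.

\begin{definition}
Let $H$ be contributing and let $x:V(H)\to\{0,\frac12,1\}$. The \emph{deficit} of an edge $uv$ is $y_{uv}=\max(0,1-x_u-x_v)$. Call $x$ a \emph{profile} of $H$ if
\[\sum_{v\in V(H)}x_v+\sum_{e\in E(H)}y_e=c(H).\]
An edge is \emph{critical} for $x$ if $\gamma y_e=1$. Let $b(x)$ be the number of critical edges, and let
\[\beta=\beta(K)=\max\frac{b(x)}{c(H)},\]
the maximum being over all contributing $H$ and all profiles $x$ of $H$. Call $(H,x)$ \emph{dominant} if it attains this maximum.
\end{definition}
Note that $\beta=0$ unless $\gamma\in\{1,2\}$, and that every profile is dominant when $\beta=0$. We show in Lemma \ref{profiles} that $\beta<1$.

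\begin{definition}
If a profile $x$ of $H$ has $a$ vertices of value $1$ and $b_y$ edges of deficit $y$, set
\[Q_{H,x}(z,w,r,s)=z^{a}\,w^{c(H)-a-b_{1/2}-b_1}\,r^{b_{1/2}}\,s^{b_1},\]
and let $Q_K$ be the sum of $Q_{H,x}$ over all dominant pairs. For $y\in\{\frac12,1\}$ put $\lambda_y=1-\gamma y$ if $\gamma y<1$, and $\lambda_y=1-\beta y$ otherwise. Finally, define
\[\ell(z,w,r,s)=z+\frac w2+\lambda_{1/2}\,r+\lambda_1\frac s2,\qquad
\rho_*(K,\delta)=\min_{\substack{z,w,r,s\ge0\\ Q_K(z,w,r,s)\ge\delta}}\ell(z,w,r,s).\]
\end{definition}

\begin{thm}\label{main}
Let $K$ be any graph with $\gamma=\gamma(K)>0$, let $\beta=\beta(K)$, and fix $\delta>0$. Suppose that $p=d/n\to0$ and
\begin{equation}\label{range}
np^{1+\gamma}\gg\left(\frac{\log(1/p)}{\log\log(1/p)}\right)^{\beta}.
\end{equation}
Then
\[-\log\Pr\left[N(K,G_n^d)\ge(1+\delta)n^{v(K)}p^{e(K)}\right]
=(\rho_*(K,\delta)+o(1))\,n^2p^{2+\gamma}\left(\log\frac1p\right)^{1-\beta}\left(\log\log\frac1p\right)^{\beta}.\]
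The same formula holds with $\Hom(K,G_n^d)$ in place of $N(K,G_n^d)$ whenever $n^{-1/\Delta}\ll p\ll1$, where $\Delta$ is the maximum degree of $K$.
\end{thm}

\begin{remark}
The variables $z$ and $w$ measure a hub and a clique, as in \cite{G}. The variable $r$ measures edges scattered between the clique and the common neighborhood of the hub, and $s$ measures edges scattered inside that neighborhood. Scattered edges can be placed in many ways, and this produces the discounts $\lambda_y$.

If no contributing subgraph has a bad edge, then all deficits vanish, $1+Q_K$ is Gunby's polynomial $P_K$, and $\rho_*$ is his constant $\rho$. So Theorem \ref{main} contains \cite[Theorem 2.7]{G}. For $K_0$ one has $\gamma=1$, $\beta=\frac13$, $Q_K=z^2s$, and $\rho_*=\min\{z+\frac s3:z^2s\ge\delta\}=\frac12(18\delta)^{1/3}$, which recovers \cite[Theorem 2.9]{G}.
\end{remark}

The next proposition shows that the new features of the formula all occur.

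\begin{prop}\label{examples}
\begin{enumerate}
\item For every rational $\beta_0\in[0,1)$ there is a connected $K$ with $\gamma=1$ and $\beta=\beta_0$.
\item Let $K$ consist of two vertices joined by three paths of length $2$ and two paths of length $3$, all internally disjoint. Then $\gamma=\frac34$ and $\rho_*(K,\delta)=\sqrt{3/8}\,\delta^{1/4}$. The upper bound in \cite[Theorem 2.3]{G} has the larger constant $\sqrt{1/2}\,\delta^{1/4}$.
\item Let $K$ be obtained by joining a vertex of $K_5$ to a degree-$2$ vertex of a disjoint $K_{2,6}$. Then $\gamma=2$ and $\beta=\frac15$.
\end{enumerate}
\end{prop}

Condition \eqref{range} says that the hub has a growing number of vertices. It cannot be weakened in general, even by allowing a large constant in place of $\gg$.

\begin{prop}\label{sharp}
Let $K=K_{2,t}$ with $t\ge3$, so that $\gamma=\frac t2-1$ and $\beta=0$. If $np^{1+\gamma}\to h\in(0,\infty)$, then the formula of Theorem \ref{main} for $N(K,G_n^d)$ fails for $\delta=3/(2h^2)$.
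\end{prop}

Section \ref{prelim} collects the basic tools. Section \ref{constr} gives the construction, which bounds $-\log\Pr$ from above. The lower bound occupies Sections \ref{seedsec} through \ref{roundsec}. Section \ref{finalsec} assembles Theorem \ref{main} and proves the two propositions.

\section{Preliminaries}\label{prelim}
\begin{setup}\label{setup}
Through Section \ref{roundsec}, assume the hypotheses of the first part of Theorem \ref{main}. Write $G=G_n^d$, $\rho_*=\rho_*(K,\delta)$, and
\[L=\log\frac1p,\qquad M=d^2p^\gamma,\qquad m=M\left(\frac{\log L}{L}\right)^{\beta},\qquad m'=\frac{mL}{\log L}.\]
The claimed rate is $\rho_*mL$, and \eqref{range} says that $m\gg d$. In particular $d\gg p^{-\gamma}$, so
\[L^{O(1)}\ll d\ll m\ll m'\ll mL\ll d^2.\]
For $y\in\{\frac12,1\}$ let $m_y=m'$ if $\gamma y=1$, and $m_y=m$ otherwise. Put
\[\mu_H=n^{v(H)}p^{e(H)},\qquad Z_H(\bar m)=d^{v(H)-2c(H)}\bar m^{c(H)}.\]
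If $H$ is contributing, then
\begin{equation}\label{norm}
\mu_H=Z_H(M)=(m'/m)^{\beta c(H)}Z_H(m).
\end{equation}
\end{setup}

\subsection{Matchings and Profiles}
We use two standard facts \cite[Chapters 30 and 64]{Sch}. Every graph has a minimum fractional vertex cover with values in $\{0,\frac12,1\}$. Also, every vertex of the fractional matching polytope is supported on a vertex-disjoint union of single edges, of weight $1$, and odd cycles, with edge weights $\frac12$.

Call a maximum fractional matching of this form \emph{basic}. Its edges and cycles are its \emph{pieces}, and the $v(H)-2c(H)$ vertices in no piece are \emph{exposed}. No two exposed vertices are adjacent. A bad edge is a piece of every basic matching, so the bad edges form a matching. Any other edge has weight less than $1$ in some basic matching.

For any graph $H$, any $x\ge0$ with deficits $y$, and any maximum fractional matching $\nu$,
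\begin{equation}\label{duality}
c(H)=\sum_e\nu_e\le\sum_{uv\in E(H)}\nu_{uv}(x_u+x_v+y_{uv})\le\sum_vx_v+\sum_ey_e.
\end{equation}

\begin{lemma}\label{profiles}
Let $x$ be a profile of a contributing $H$, and let $\nu$ be a maximum fractional matching.
\begin{enumerate}
\item Edges of positive deficit are bad. If $\nu_{uv}>0$, then $x_u+x_v\le1$. If $x_v>0$, then $\nu$ has total $1$ at $v$.
\item Every edge satisfies $\gamma y_e\le1$.
\end{enumerate}
Moreover, $\beta<1$, and $\rho_*(K,\delta)$ is positive, finite, and continuous in $\delta>0$.
\end{lemma}
\begin{proof}
Part (1) lists the conditions for equality in \eqref{duality}. Applying \eqref{duality} to $H-e$ gives $c(H-e)\le c(H)-y_e$. Hence $\gamma c(H)-1=e(H-e)-v(H-e)\le\gamma(c(H)-y_e)$, which is (2).

The $2$-core of a subgraph attaining $\gamma$ is contributing, and a half-integral minimum cover of it is a profile. So $Q_K\ne0$. A critical edge has an end of value $0$. Any other edge at that end is not bad, so it leads to a vertex of value $1$. At this vertex $\nu$ has total $1$ on noncritical edges, while each critical edge has weight $1$. Thus $b(x)<c(H)$, and $\beta<1$.

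It follows that $\ell$ has positive coefficients. Each $Q_{H,x}$ has degree $c(H)\ge1$, so $0<\rho_*<\infty$ and $\rho_*(K,\delta)\le\rho_*(K,t\delta)\le t\rho_*(K,\delta)$ for $t\ge1$.
\end{proof}

\subsection{Counting}
A \emph{weighting of size $\bar m$} is a symmetric function $\omega:[n]^2\to[0,1]$ whose degrees $D(i)=\sum_j\omega(i,j)$ satisfy $D(i)\le d$ and $\sum_iD(i)\le\bar m$. The \emph{weight} of a map $\phi:V(H)\to[n]$ is $\prod_{uv\in E(H)}\omega(\phi u,\phi v)$. The next bound is a discrete form of the inequality in \cite[Section 6]{G}; without the degree restriction, such bounds go back to \cite{Alon,FK}.

\begin{lemma}\label{count}
Let $\omega$ be a weighting of size $\bar m$.
\begin{enumerate}
\item The walks of length $l\ge2$ from $i$ to $j$ have total weight at most $\sqrt{D(i)D(j)}\,\bar m^{l/2-1}$.
\item The maps of an edge or a cycle on $k$ vertices have total weight at most $\bar m^{k/2}$. Those sending a given vertex to $i$ have total weight at most $D(i)\bar m^{k/2-1}$.
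\item If $H$ has no isolated vertices, its maps have total weight at most $Z_H(\bar m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Row $i$ of $\omega$ has Euclidean norm at most $\sqrt{D(i)}$, so $\omega$ has operator norm at most $\sqrt{\bar m}$. This gives (1), and (2) follows. For (3), take a basic matching. Keep only the pieces and one edge at each exposed vertex. The pieces contribute at most $\bar m^{c(H)}$, and each exposed vertex then contributes at most $d$.
\end{proof}

\subsection{Switchings}
The following estimate is of a standard type \cite{McKay,KSV,BK2}. It needs only $p\to0$.

\begin{lemma}\label{switch}
Let $F$ be a graph on $[n]$ with $e(F)=O(d^2)$ and $\Pr[F\subseteq G]>0$. Put $\alpha(i)=1-d_F(i)/d$. For every pair $ij\notin F$,
\[(1-O(p))\,p\,\alpha(i)\left(\alpha(j)-\tfrac1d\right)\le\Pr[ij\in G\mid F\subseteq G]\le(1+O(p))\,p\,\alpha(i)\alpha(j).\]
\end{lemma}
\begin{proof}
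Split the $d$-regular graphs containing $F$ into $\mathcal G_1$ and $\mathcal G_0$ according to whether they contain $ij$. It suffices to prove the two bounds for $|\mathcal G_1|/|\mathcal G_0|$.

In a member of $\mathcal G_1$, choose an oriented edge $ab\notin F$ with neither end adjacent to $i$ or $j$. Replace $ij,ab$ by $ia,jb$. There are $nd-O(d^2)$ choices, and each member of $\mathcal G_0$ arises in at most $d^2\alpha(i)\alpha(j)$ ways. This gives the upper bound.

In a member of $\mathcal G_0$, choose edges $ia,jb\notin F$ with $a\ne b$. Then choose an oriented edge $a'b'\notin F$ with neither end equal or adjacent to $a$ or $b$. Replace these three edges by $ij,aa',bb'$. There are at least $d\alpha(i)(d\alpha(j)-1)(nd-O(d^2))$ choices, and each member of $\mathcal G_1$ arises in at most $(nd)^2$ ways.
\end{proof}

We usually apply the lemma one edge at a time. For edge-disjoint $F,J$ with $O(d^2)$ edges, it gives
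\begin{equation}\label{twop}
\Pr[J\subseteq G\mid F\subseteq G]\le(2p)^{e(J)}.
\end{equation}

\section{Constructions and the Upper Bound}\label{constr}
\begin{prop}\label{upper}
Under Setup \ref{setup}, $\Pr[N(K,G)\ge(1+\delta)\mu_K]\ge\exp(-(\rho_*+o(1))mL)$.
\end{prop}

Fix $\eps>0$. Choose $(z,w,r,s)$ with $Q_K>\delta$ and $\ell\le\rho_*+\eps$, such that $z,w>0$ and each of $r,s$ is positive exactly when it occurs in $Q_K$. Fix $\eta>0$ with $(1-\eta)^{v(K)}Q_K>\delta$. Take disjoint subsets of $[n]$ of sizes
\[|V_1|=\lceil zm/d\rceil,\qquad|V_{1/2}|=\lceil\sqrt{wm}\,\rceil,\qquad|V_0|=\lfloor(1-\eta)d\rfloor.\]
The first two sizes tend to infinity and are $o(d)$. Let $R_{1/2}$ be the set of pairs between $V_0$ and $V_{1/2}$, and let $R_1$ be the set of pairs inside $V_0$. Put $k_{1/2}=\lceil rm_{1/2}\rceil$ and $k_1=\lceil sm_1/2\rceil$. We will plant a graph $F$ consisting of
\begin{itemize}
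\item all pairs between $V_a$ and $V_b$ with $a+b\ge1$ (allowing $a=b$), and
\item some $k_y$ pairs from $R_y$, for each $y\in\{\frac12,1\}$.
\end{itemize}
There are at most $(z+\frac w2+o(1))m$ pairs of the first kind, and $e(F)=O(m')$.

Suppose $k_y>0$, so that $\gamma y\le1$. Since $|R_y|=\Theta(d^2(m/d^2)^{1-y})$, the ratio $k_y/(p|R_y|)$ is $p^{\gamma y-1}L^{O(1)}$ if $\gamma y<1$, and is $\Theta((L/\log L)^{1-\beta y})$ if $\gamma y=1$. In both cases it tends to infinity, and
\begin{equation}\label{blockcost}
m_y\log\frac{k_y}{p|R_y|}=(\lambda_y+o(1))mL.
\end{equation}

Also $k_y/|R_y|\le\pi:=p^{\gamma/3}$. Put $j=\lceil6\pi d+\sqrt d\rceil=o(d)$. If the pairs of the second kind are chosen uniformly, then some vertex lies in $j$ of them with probability at most $d\binom dj\pi^j\le d2^{-j}=o(1)$. Let $\mathcal F$ be the family of graphs $F$ for which this does not happen. In each of them, all degrees are at most $(1-\eta/2)d$, and degrees outside $V_1$ are $o(d)$.

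\begin{lemma}\label{familyprob}
$\sum_{F\in\mathcal F}\Pr[F\subseteq G]\ge\exp(-(\rho_*+\eps+o(1))mL)$.
\end{lemma}
\begin{proof}
By Lemma \ref{switch}, $\Pr[F\subseteq G]\ge(\eta^2p/5)^{e(F)}=p^{e(F)}\exp(-o(mL))$. Moreover $|\mathcal F|\ge\frac12\prod_y(|R_y|/k_y)^{k_y}$. Multiply these bounds and use \eqref{blockcost}.
\end{proof}

\begin{lemma}\label{enough}
There is a constant $\eps'>0$ such that $\E[N(K,G)\mid F\subseteq G]\ge(1+\delta+\eps')\mu_K$ for all $F\in\mathcal F$ and all large $n$.
\end{lemma}
\begin{proof}
Let $(H,x)$ be dominant. As in \cite[Section 3]{G}, form $H^+$ by adding to $H$ every edge of $K$ at a vertex of value $1$, and give any new vertices value $0$. By \eqref{duality}, $c(H^+)\le c(H)$, so $e(H^+)-v(H^+)\le e(H)-v(H)$. Hence $H^+$ is $H$ with some leaves attached.

Count the embeddings of $H^+$ into $F$ that send each $v$ into $V_{x_v}$. Edges of deficit $0$ are automatically present, and the other edges form a matching. An edge of deficit $\frac12$ has $k_{1/2}$ possible images, and one of deficit $1$ has $2k_1$. Injectivity excludes only $O(d)=o(m)$ of these. The remaining vertices are chosen freely in their classes. By \eqref{norm}, the count is at least
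\[\left((1-\eta)^{v(K)}Q_{H,x}(z,w,r,s)-o(1)\right)\mu_{H^+}.\]

Let $e$ be another edge of $K$ with both ends in $V(H^+)$. Then $\gamma c(H^++e)\ge e(H^+)-v(H^+)+1$, so Lemma \ref{count} gives $N(H^++e,F)\le pL^{O(1)}\mu_{H^+}$. We may therefore keep only the embeddings that send no such $e$ into $F$.

Extend each of them injectively to $V(K)$, using vertices outside $V_0\cup V_{1/2}\cup V_1$. No edge of $K\setminus H^+$ is sent to a pair meeting $V_1$. By Lemma \ref{switch}, these edges are all present with conditional probability $(1-o(1))p^{e(K)-e(H^+)}$. So $(H,x)$ contributes at least $((1-\eta)^{v(K)}Q_{H,x}-o(1))\mu_K$ to the expectation.

No map is counted twice: $H$ is the $2$-core of the preimage of $F$, and $x$ is read off from the classes. The maps avoiding all three classes contribute a further $(1-o(1))\mu_K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\mathcal U$ be the upper tail event. As in \cite{HMS}, the bound $N(K,G)\le p^{-e(K)}\mu_K$ and Lemma \ref{enough} give $\Pr[\mathcal U\mid F\subseteq G]\ge\eps'p^{e(K)}$. If $k:=k_{1/2}+k_1=0$, then $\mathcal F$ has one member, and Lemma \ref{familyprob} finishes the proof.

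Otherwise, let $R$ be the union of the $R_y$ with $k_y>0$, and let $\mathcal B$ be the event that $G$ has at most $2k$ edges in $R$. Since $p|R|=o(k)$ and $k\gg L$, inequality \eqref{twop} gives
\[\Pr[\neg\mathcal B\mid F\subseteq G]\le\binom{|R|}k(2p)^k\le2^{-k}\ll p^{e(K)}.\]
On $\mathcal B$, the graph $G$ contains at most $4^k$ members of $\mathcal F$. Hence
\[\Pr[\mathcal U]\ge4^{-k}\cdot\tfrac12\eps'p^{e(K)}\sum_{F\in\mathcal F}\Pr[F\subseteq G].\]
Now use $k=o(mL)$ and Lemma \ref{familyprob}, and let $\eps\to0$.
\end{proof}

\section{Reduction to a Small Subgraph}\label{seedsec}
For a graph $F$ on $[n]$, define
\[\Psi(F)=1+\sum_H\frac{N(H,F)}{\mu_H},\]
where $H$ ranges over the nonempty subgraphs of $K$ of minimum degree at least $2$. In $G(n,p)$ the analogous sum includes subgraphs with leaves. Here regularity cancels them. From now on, $X$ denotes $N(K,G)$, or alternatively $\Hom(K,G)$ under the extra assumption $np^\Delta\to\infty$.

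\begin{lemma}\label{condexp}
If $e(F)\le d^2$ and $\Pr[F\subseteq G]>0$, then $\E[X\mid F\subseteq G]\le(1+o(1))\Psi(F)\mu_K$.
\end{lemma}
\begin{proof}
First take $X=N(K,G)$, and put $B(i,j)=p\,\alpha(i)\alpha(j)$. By Lemma \ref{switch}, the expectation is at most $1+o(1)$ times
\[\sum_{\phi\text{ injective}}\ \prod_{uv\in E(K)}(1_F+B)(\phi u,\phi v).\]
Expand the product. Group the terms by the $2$-core $H$ of the set of edges taking the factor $1_F$, and by the restriction of $\phi$ to $V(H)$.

Call an edge set an \emph{$S$-forest} if it is a forest each of whose components has at most one vertex in $S$. In every term, the edges outside $H$ taking the factor $1_F$ form a $V(H)$-forest. So it suffices to prove the following for every graph $J$, every $S\subseteq V(J)$, and every $\psi:S\to[n]$:
\begin{equation}\label{forest}
\sum_{\phi\text{ extending }\psi}\ \sum_{S\text{-forests }T\subseteq J}\ \prod_{uv\in T}1_F(\phi u,\phi v)\prod_{uv\in J\setminus T}B(\phi u,\phi v)\le n^{|V(J)|-|S|}p^{e(J)}.
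\end{equation}
We induct on $|V(J)|-|S|+e(J)$. An edge inside $S$ is in no $S$-forest, so we may delete it using $B\le p$. If no edge meets $S$ and $S\ne V(J)$, add a vertex to $S$ and sum over its $n$ images.

Otherwise take an edge $uv$ with $u\in S$ and $v\notin S$, and let $i=\psi(u)$. For the terms with $uv\in T$, choose $\phi(v)$ in $d_F(i)$ ways and apply induction to $J-uv$ and $S\cup\{v\}$. These terms give at most $d_F(i)/d$ times the right side of \eqref{forest}. For the other terms, bound the factor of $uv$ by $p\alpha(i)$ and apply induction to $J-uv$ and $S$. These give at most $\alpha(i)$ times the right side. The two coefficients sum to $1$, proving \eqref{forest}.

For homomorphisms, choose one vertex from each fiber to see that
\[\Hom(K,G)\le N(K,G)+O(1)\sum_{S\subsetneq V(K)}N(K[S],G).\]
The argument above applies to $K[S]$, whose function $\Psi$ is at most that of $K$. Finally, $n^{|S|}p^{e(K[S])}\le\mu_K/(np^\Delta)=o(\mu_K)$.
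\end{proof}

Fix a small $\eps>0$, with $\eps<\min(1,\delta)/4$. Call an event \emph{negligible} if its probability is at most $\exp(-\rho_*mL)$. The next lemma is the moment argument of \cite{JOR,HMS}.

\begin{lemma}\label{seed}
There is a constant $C_0$ such that, outside a negligible event, $X\ge(1+\delta)\mu_K$ implies that $G$ contains a \emph{seed}: a graph $F$ with $e(F)\le C_0mL$ and $\Psi(F)\ge1+\delta-\eps$.
\end{lemma}
\begin{proof}
Let $t=\lfloor C_0mL/e(K)\rfloor$, and let $\mathcal E$ be the event that $G$ contains no seed. Expand $X^t$ as a sum over tuples $(\phi_1,\ldots,\phi_t)$, and let $F_i$ be the union of the images of $\phi_1,\ldots,\phi_i$. Then $\E[X^t1_{\mathcal E}]$ is at most the sum of $\Pr[F_t\subseteq G]$ over the tuples with $\Psi(F_i)<1+\delta-\eps$ for all $i$. Sum over $\phi_t,\phi_{t-1},\ldots,\phi_1$ in turn, using Lemma \ref{condexp}. This gives $\E[X^t1_{\mathcal E}]\le((1+\delta-\eps/2)\mu_K)^t$. Apply Markov's inequality and take $C_0$ large.
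\end{proof}

We will rule out seeds by union bounds over the following estimate.

\begin{lemma}\label{chernoff}
Let $A\subseteq[n]$ with $|A|\le d$. Let $f\ge0$ be a function on pairs, possibly depending on the edges of $G$ that meet $A$, with $\sum_ef(e)\le B$. The probability that $G-A$ has a subgraph $J$ with $e(J)\le d^2$ and $\sum_{e\in J}\log(f(e)/p)\ge t$ is at most $\exp(2B-t)$.
\end{lemma}
\begin{proof}
Condition on the edges meeting $A$. Because $G$ is regular, this is the same as conditioning on containing a given graph with at most $d^2$ edges. By \eqref{twop}, the probability is at most
\[\exp(-t)\sum_J(2p)^{e(J)}\prod_{e\in J}\frac{f(e)}p\le\exp(-t)\prod_e(1+2f(e)).\qedhere\]
\end{proof}

To count the choices in these union bounds, we use that for $k\ge d$,
\begin{equation}\label{sets}
\#\{U\subseteq[n]:|U|\le k\}\le\exp(k(L+1)).
\end{equation}

\section{Stability for H\"older's Inequality}\label{stabsec}
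Throughout this section, $H$ is contributing, $\nu$ is a fixed basic matching of $H$, and $\omega$ is a weighting of size $\bar m<d^2$. For $0<\tau<1$, call $\phi:V(H)\to[n]$ \emph{$\tau$-stable} if
\begin{itemize}
\item[(S1)] $D(\phi u)D(\phi v)\ge\tau\bar m$ for every edge $uv$ that is not bad;
\item[(S2)] $D(\phi u)D(\phi v)\le\bar m/\tau$ for every edge $uv$ with $\nu_{uv}>0$;
\item[(S3)] $D(\phi v)\le\bar m/(\tau d)$ for every vertex $v$ exposed by $\nu$.
\end{itemize}
Lower bounds on degree products like (S1) play a central role in \cite{HMS,BB} when $H$ is regular.

\begin{lemma}\label{stability}
The maps that are not $\tau$-stable have total weight $O(\sqrt\tau)Z_H(\bar m)$.
\end{lemma}
\begin{proof}
We treat each condition separately. Pieces and exposed vertices that are not mentioned are bounded as in Lemma \ref{count}. Write $Z=Z_H(\bar m)$.

For (S3), at most $\tau d$ vertices have $D>\bar m/(\tau d)$. So the factor $d$ for the exposed vertex improves to $\tau d$.

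For (S2), let $\mathcal P$ be the set of ordered pairs with $D(i)D(j)>\bar m/\tau$. Since $\sum_{i,j}D(i)D(j)\le\bar m^2$, we have $|\mathcal P|\le\tau\bar m$. This gains a factor of $\tau$ if $uv$ is itself a piece. If $uv$ lies on a piece that is a $k$-cycle, then by Lemma \ref{count}(1) and Cauchy--Schwarz that piece contributes at most
\[\sum_{(i,j)\in\mathcal P}\sqrt{D(i)D(j)}\,\bar m^{(k-3)/2}\le\sqrt\tau\,\bar m^{k/2}.\]

For (S1), use instead a basic matching in which $uv$ has weight less than $1$. We may assume that neither end is exposed. Indeed, suppose $v$ is exposed, and let $u'\ne u$ be another neighbor of $v$. If $u'$ were on an odd cycle of the matching, we could replace that cycle by a perfect matching of its vertices together with $v$, gaining $\frac12$. So $u'$ lies in a piece $u'u''$. Here $u''\ne u$, since otherwise the triangle $uu'v$ would gain $\frac12$. Replacing $u'u''$ by $u'v$ covers $v$ and leaves $u$ covered.

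Now fix $\phi u=i$ and $\phi v=j$ with $D(i)D(j)<\tau\bar m$. If $u$ and $v$ lie in different pieces, or $uv$ is a chord of a cycle, Lemma \ref{count} bounds the weight of these maps by $\omega(i,j)D(i)D(j)Z/\bar m^2$. If $uv$ is an edge of a cycle, the bound is $\omega(i,j)\sqrt{D(i)D(j)}\,Z/\bar m^{3/2}$. Summing over $i,j$ gives at most $\sqrt\tau Z$.
\end{proof}

Every vertex of $H$ lies on an edge that is not bad. So (S1) controls where stable maps can land.

\begin{lemma}\label{location}
Suppose $\omega$ is supported on $G$, and put
\[Y=\{i:D(i)\ge\max(\tau\bar m/d,\ \bar m/m)\},\qquad A=\{i:D(i)\ge\tau m\}.\]
Then $|Y|\le\min(d/\tau,m)$ and $|A|\le\bar m/(\tau m)$. Every vertex $i$ in the image of a $\tau$-stable map of positive weight has $D(i)\ge\tau\bar m/d$. Moreover, either $i\in Y$, or $D(i)<\bar m/m$ and $i\in N_G(A)$.
\end{lemma}
\begin{proof}
The size bounds follow from $\sum D\le\bar m$. By (S1), $i$ has a neighbor $j$ with $D(i)D(j)\ge\tau\bar m$. As $D(j)\le d$, we get $D(i)\ge\tau\bar m/d$. If $D(i)<\bar m/m$, then $j\in A$.
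\end{proof}

Define the \emph{scale} $\sigma(i)\le1$ and the \emph{error} $\xi>0$ by
\[D(i)=d\,(\bar m/d^2)^{1-\sigma(i)},\qquad\tau=(\bar m/d^2)^{\xi}.\]
Writing $\sigma_v=\sigma(\phi v)$, the three conditions become $\sigma_u+\sigma_v\ge1-\xi$, $\ \sigma_u+\sigma_v\le1+\xi$, and $\sigma_v\le\xi$, respectively. A stable map also has $\sigma_v\ge-\xi$ for all $v$.

For $\theta\in(0,\frac12)$, let $[t]_\theta$ equal $0$ if $t<\theta$, equal $1$ if $t>1-\theta$, and equal $\frac12$ otherwise. This is the usual threshold rounding for fractional covers. It is monotone and satisfies $[1-t]_\theta=1-[t]_\theta$. For uniform $\theta$, we have $\E[t]_\theta=\max(t,0)$ whenever $t\le1$.

Call $\theta$ \emph{generic} for $\phi$ if $\theta>\xi$ and $\theta$ is more than $\xi$ away from every $\sigma_v$ and every $1-\sigma_v$. This excludes a set of length at most $(4v(H)+1)\xi$.

\begin{lemma}\label{rounding}
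If $\phi$ is $\tau$-stable and $\theta$ is generic, then $x_v=[\sigma_v]_\theta$ is a profile of $H$.
\end{lemma}
\begin{proof}
By genericity, $[\sigma_v\pm\xi]_\theta=x_v$. For an edge $uv$ that is not bad, (S1) gives $x_u\ge[1-\sigma_v-\xi]_\theta=1-x_v$. In the same way (S2) gives $x_u+x_v\le1$ when $\nu_{uv}>0$, and (S3) gives $x_v=0$ for exposed $v$. Since bad edges have $\nu_e=1$, both inequalities in \eqref{duality} are equalities.
\end{proof}

\section{Separating Out the Cheap Edges}\label{cheapsec}
Let $F\subseteq G$ be a seed. All estimates below are uniform in $F$ and $G$. The negligible events that we exclude are unions over fixed families, and do not depend on $F$.

\subsection{Prices}
A \emph{copy} is a contributing graph $H$ together with an embedding of $H$ into $F$, and its \emph{mass} is $1/\mu_H$. Regard $1_F$ as a weighting of size $\bar m=2C_0mL$. For any nonempty $H\subseteq K$, Lemma \ref{count} gives
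\[N(H,F)/\mu_H\le p^{\gamma c(H)-e(H)+v(H)}L^{O(1)}.\]
So the terms of $\Psi(F)$ that are not contributing sum to $o(1)$.

Apply Lemma \ref{stability} with $\tau=L^{-2v(K)}$. As $\bar m=O(ML)$ and $c(H)\le v(K)/2$, the unstable copies have mass $o(1)$. We discard them, and \emph{from now on all copies are stable in this sense}. Their total mass is at least $\delta-\eps-o(1)$. The symbol $\sigma$ will always denote the scale for this weighting, whose error is $\xi=O(\log L/L)$.

For an edge $e=ij$ of a copy, define its \emph{price} and \emph{rounded price} by
\[\chi(e)=1-\gamma\bigl(1-\sigma(i)-\sigma(j)\bigr),\qquad\chi_\theta(e)=1-\gamma\bigl(1-[\sigma(i)]_\theta-[\sigma(j)]_\theta\bigr).\]
Let $\theta$ be uniform in $(0,\frac12)$. With probability $1-o(1)$ it is generic for a given copy containing $e$. In that case $\chi_\theta(e)\ge0$ by Lemmas \ref{rounding} and \ref{profiles}(2), with equality exactly when $e$ is the image of a critical edge. Hence
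\begin{equation}\label{meanprice}
\E\max(\chi_\theta(e),0)=\chi(e)+o(1).
\end{equation}

Fix a small $\kappa>0$. Call an edge of a copy \emph{cheap} if $\chi(e)<\kappa$, and \emph{expensive} otherwise. Call $\theta$ \emph{good} for a copy if it is generic and all cheap edges of the copy are critical for the resulting profile. The rounded price takes values in a finite set depending only on $\gamma$. By \eqref{meanprice} and Markov's inequality, we can choose $\kappa=\kappa(K,\eps)$ so that, for every copy,
\begin{equation}\label{good}
\Pr[\theta\text{ is good}]\ge1-\eps^2.
\end{equation}
In particular, the cheap edges of a copy of $H$ are images of bad edges, and there are at most $\beta c(H)$ of them. If $\beta=0$, there are no cheap edges.

We next record why $\chi$ is a price. Suppose $g:[n]\to[0,\infty)$ satisfies $\sum g\le mL^{O(1)}$, and put
\[f_g(ij)=\frac{m\,g(i)g(j)}{(\sum g)^2},\qquad\text{so that}\quad\sum_ef_g(e)\le m.\]
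We have $d_F(i)d_F(j)=\bar m(\bar m/d^2)^{1-\sigma(i)-\sigma(j)}$ and $\log(d^2/\bar m)=\gamma L+O(\log L)$. So if $g\ge d_F$ at both ends of an edge $e$ of a copy, then
\begin{equation}\label{price}
\log(f_g(e)/p)\ge\chi(e)L-O(\log L).
\end{equation}
Let $\tilde d(i)$ be $d_F(i)$ rounded up to the form $d2^{-k}$. On the vertices with $d_F(i)\ge\tau\bar m/d$, which include all vertices of copies, $\tilde d$ has only $O(L)$ possible values.

The goal of this section is the following statement. When $\beta>0$, write $\lambda=\lambda_{1/\gamma}=1-\beta/\gamma$.

\begin{prop}\label{structure}
Outside $O(1)$ negligible events, every seed has a family $\mathcal C$ of copies, of total mass at least $\delta-2\eps$, with these properties.
\begin{enumerate}
\item Each copy of $H$ in $\mathcal C$ has exactly $\beta c(H)$ cheap edges.
\item The copies in $\mathcal C$ cover at most $\sqrt{dm}$ vertices.
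\item If $\beta>0$, there are sets $S,T$ with $p|S||T|\le m'L^{-\lambda+o(1)}$ such that every cheap edge of a copy in $\mathcal C$ joins $S$ to $T$.
\end{enumerate}
\end{prop}

\subsection{Bounding the Expensive Edges}
Let $Y$ and $A$ be given by Lemma \ref{location} for the weighting $1_F$. Then $|Y|\le m$ and $|A|\le L^{O(1)}$. Call an expensive edge $ij$ \emph{pendant at $j$} if $j\in A$, $i\notin A$, and $i$ lies on no other expensive edge. Such edges need separate treatment, because every vertex of $A$ has $d$ neighbors at no cost.

\begin{lemma}\label{expensive}
Outside two negligible events, only $O(m)$ expensive edges are not pendant.
\end{lemma}
\begin{proof}
Let $g$ equal $\tilde d$ on $Y$, equal $\bar m/m$ on $N_G(A)\setminus Y$, and vanish elsewhere. By Lemma \ref{location}, $g\ge d_F$ on all vertices of copies, and $\sum g\le mL^{O(1)}$. The function $g$ is determined by $(A,Y,g|_Y)$ and the edges of $G$ meeting $A$. By \eqref{sets}, there are $\exp(O(mL))$ such triples. By \eqref{price}, each expensive edge has $\log(f_g/p)\ge\kappa L/2$. Apply Lemma \ref{chernoff} with $t$ a large multiple of $mL$, and take a union bound. Outside a negligible event, only $O(m)$ expensive edges avoid $A$.

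Next consider the edges between $A$ and the vertices outside $A$ with at least two neighbors in $A$. Let $k=2\lceil Cm\rceil$. If there are at least $k$ such edges, then some set of at most $k/2$ vertices sends at least $k$ edges to $A$. By \eqref{twop} and \eqref{sets}, the probability that this happens for some $A$ of size $L^{O(1)}$ is at most
\[\exp\bigl((m+k/2)(L+1)\bigr)\bigl(pL^{O(1)}\bigr)^k\le\exp(-kL/3)\]
for large $C$. This is negligible when $C$ is large enough.

There are at most $|A|^2\le m$ edges inside $A$. Every remaining nonpendant expensive edge is the only edge to $A$ from a vertex lying on an expensive edge that avoids $A$. So there are $O(m)$ of these as well.
\end{proof}

Suppose we have a family of copies that together use $O(tm)$ cheap edges, where $t\ge1$. We may always take $t=L$, since $e(F)\le C_0mL$. Let $\omega_t$ equal $1/t$ on these cheap edges, $1$ on the nonpendant expensive edges, and $0$ elsewhere. It is a weighting of size $O(m)$. Write $D_t$ for its degrees.

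\begin{lemma}\label{pendant}
In such a family, the copies of $H$ with exactly $b$ cheap edges number $O(t^bZ_H(m))$. For any $h>0$, those among them that use an edge pendant at a vertex $j$ with $D_t(j)\le h$ number $O(h/m)\,t^bZ_H(m)$.
\end{lemma}
\begin{proof}
Fix a basic matching of $H$. Suppose $uv$ is sent to an edge $ij$ pendant at $j$. Then every other edge of $H$ at $u$ is sent to a cheap edge. So $u$ lies on a bad edge $uu'$ with $u'\ne v$, and $uv$ belongs to no piece. Thus the pieces use no pendant edges. They include all the cheap edges, so their combined $\omega_t$-weight is $t^{-b}$. The first bound now follows from Lemma \ref{count}(2), with at most $d$ choices for each exposed vertex.

For the second bound, note that $v$ is not exposed, since otherwise we could exchange the bad edge $uu'$ for $uv$. So $v$ lies in another piece. Once the piece $uu'$ is placed, $j$ is determined by $i$. By Lemma \ref{count}(2), the bound for the piece containing $v$ then improves by a factor of $O(h/m)$.
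\end{proof}

Take $t=L$. By Lemma \ref{pendant}, the copies of $H$ with $b$ cheap edges have mass
\[O\left(L^{b-\beta c(H)}(\log L)^{\beta c(H)}\right).\]
This is $o(1)$ if $b<\beta c(H)$. We discard those copies, which gives part (1) of Proposition \ref{structure}.

\subsection{Locating the Cheap Edges}
In this subsection $\beta>0$, so $\gamma\in\{1,2\}$.

\begin{lemma}\label{cheap}
After discarding copies of mass $o(1)$, part (3) of Proposition \ref{structure} holds. Outside a negligible event, the remaining copies use only $O(m')$ cheap edges.
\end{lemma}
\begin{proof}
Let $\tau_0=(\log L)^{-v(K)}$. By Lemma \ref{pendant}, the copies using an edge pendant at a vertex with $D_L\le\tau_0m$ have mass $O(\tau_0(\log L)^{v(K)/2})=o(1)$. Discard them. Only $O(1/\tau_0)$ vertices have $D_L>\tau_0m$, so the remaining copies use $O(d/\tau_0)$ pendant edges.

Add these edges to $\omega_L$ with weight $1$. This gives a weighting $\omega'$ of size $\bar m'=\Theta(m/\tau_0)$, with degrees $D'$, in which each remaining copy of $H$ has weight $L^{-\beta c(H)}$. Apply Lemma \ref{stability} to $\omega'$ with $\tau'=\tau_0^{2v(K)}$. The unstable copies of $H$ have mass
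\[O\left(\sqrt{\tau'}\,\tau_0^{-c(H)}(\log L)^{\beta c(H)}\right)=o(1),\]
and we discard them too. Both $1/\tau'$ and $\bar m'/m$ are $L^{o(1)}$. Lemma \ref{location} therefore places all remaining copies inside a set $S=Y'\cup N_G(A')$, where
\[|Y'|\le m,\qquad|A'|\le L^{o(1)},\qquad|S|\le dL^{o(1)}.\]

If $\gamma=1$, put $T=S$. If $\gamma=2$, put $C=4v(K)+2$ and $T=\{i:D'(i)\ge(\tau')^{C}\sqrt{\bar m'}\}$, so that $|T|\le\sqrt m\,L^{o(1)}$. We claim that every edge of a remaining copy then meets $T$. Let $\xi'=o(1)$ be the error for $\omega'$ and $\tau'$. The vertices outside $T$ are exactly those whose $\omega'$-scale is below $\frac12-C\xi'$, and there is a generic $\theta$ between $\frac12-C\xi'$ and $\frac12$. By Lemma \ref{rounding}, an edge missing $T$ would give a profile with an edge of deficit $1$. This contradicts Lemma \ref{profiles}(2).

In both cases
\[p|S||T|\le pd^2(m/d^2)^{1-1/\gamma}L^{o(1)}=m'L^{-\lambda+o(1)},\]
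which proves part (3).

Let $f_{S,T}$ equal $m'/(|S||T|)$ on the pairs joining $S$ to $T$, and $0$ elsewhere. Its sum is at most $m'$, and on each remaining cheap edge,
\begin{equation}\label{cheapprice}
\log(f_{S,T}(e)/p)\ge(\lambda-o(1))\log L.
\end{equation}
This function is determined by $Y'$, $A'$, the edges meeting $A'$, and also $T$ if $\gamma=2$. By \eqref{sets}, these sets can be chosen in $\exp(O(mL))$ ways. So Lemma \ref{chernoff} shows that, outside a negligible event, only $O(mL/\log L)=O(m')$ remaining cheap edges avoid $A'$. At most $d|A'|\le m'$ edges meet $A'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
It remains to arrange part (2). By Lemma \ref{cheap}, or trivially if $\beta=0$, we may now take $t=m'/m$. Then $t^{\beta c(H)}Z_H(m)=\mu_H$ by \eqref{norm}. Lemma \ref{pendant} with $h=d$ shows that the copies using any pendant edge have mass $O(d/m)=o(1)$. Discard them.

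Each remaining copy of $H$ has $\omega_t$-weight $t^{-\beta c(H)}$. Apply Lemma \ref{stability} to $\omega_t$ with $\tau''=\sqrt{d/m}=o(1)$, and discard the unstable copies, which have mass $o(1)$. By the degree bound in Lemma \ref{location}, the rest cover at most $d/\tau''=\sqrt{dm}$ vertices.
\end{proof}

\section{Rounding and the Lower Bound}\label{roundsec}
Let $\mathcal C$ be as in Proposition \ref{structure}, and let $J$ be the union of its copies. Let $J_{\mathrm{ex}}$ be the set of expensive edges of $J$, and let $k$ be the number of cheap edges of $J$. Define the total price
\[\Pi=L\sum_{e\in J_{\mathrm{ex}}}\chi(e)+\lambda k\log L,\]
where the last term is absent if $\beta=0$. Put $\delta'=(1-\eps)(\delta-2\eps)$.

\begin{lemma}\label{totalprice}
$\Pi\ge(1-\eps-o(1))\,\rho_*(K,\delta')\,mL$.
\end{lemma}
\begin{proof}
Fix $\theta$, and call the multiset $\{[\sigma(i)]_\theta,[\sigma(j)]_\theta\}$ the \emph{type} of an edge $ij$. Let $zm$ be the number of edges of $J_{\mathrm{ex}}$ of type $\{0,1\}$, and let $wm/2$ be the number of type $\{\frac12,\frac12\}$. For $y\in\{\frac12,1\}$, let $k_y$ be
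\begin{itemize}
\item the number of edges of $J_{\mathrm{ex}}$ of type $\{0,1-y\}$, if $\gamma y<1$;
\item the number $k$ of cheap edges, if $\gamma y=1$;
\item zero, if $\gamma y>1$.
\end{itemize}
Put $r=k_{1/2}/m_{1/2}$ and $s=2k_1/m_1$. The definitions of $\ell$ and $\chi_\theta$ give
\[mL\,\ell(z,w,r,s)\le L\sum_{e\in J_{\mathrm{ex}}}\max(\chi_\theta(e),0)+\lambda k\log L.\]
Average over $\theta$, using \eqref{meanprice} and the fact that $\chi\ge\kappa$ on $J_{\mathrm{ex}}$. We obtain
\begin{equation}\label{avg}
mL\,\E\,\ell(z,w,r,s)\le(1+o(1))\Pi.
\end{equation}

Now consider a copy of $H$ in $\mathcal C$ for which $\theta$ is good, and let $x$ be its rounded profile. Its $\beta c(H)$ cheap edges are critical. So $(H,x)$ is dominant, and the critical edges are exactly the cheap ones.

We count the copies with a given $x$, using a basic matching of $H$. By Lemma \ref{profiles}(1), exposed vertices have value $0$, and each piece is of one of the following kinds.
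\begin{itemize}
\item An edge with values $0$ and $1$. It has at most $zm$ images.
\item An edge of deficit $\frac12$ or $1$. It has at most $rm_{1/2}$ or $sm_1$ images, respectively.
\item An edge or odd cycle on $l$ vertices, all of value $\frac12$. By Lemma \ref{count}(2), it has at most $(wm)^{l/2}$ images.
\end{itemize}
Each exposed vertex has at most $d$ images. By \eqref{norm}, the product of these bounds is $Q_{H,x}(z,w,r,s)\,\mu_H$. Summing over dominant pairs, the copies for which $\theta$ is good have mass at most $Q_K(z,w,r,s)$.

By \eqref{good} and Markov's inequality, with probability at least $1-\eps$ these copies carry at least a $1-\eps$ fraction of the mass of $\mathcal C$. In that case $Q_K(z,w,r,s)\ge\delta'$, and hence $\ell(z,w,r,s)\ge\rho_*(K,\delta')$. The lemma follows from \eqref{avg}.
\end{proof}

\begin{prop}\label{lower}
Under Setup \ref{setup}, $\Pr[X\ge(1+\delta)\mu_K]\le\exp(-(\rho_*-o(1))mL)$.
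\end{prop}
\begin{proof}
Suppose that $X\ge(1+\delta)\mu_K$ and that none of the excluded negligible events occurs. Lemma \ref{seed} and Proposition \ref{structure} provide the graph $J$ above. Let $U=V(J)$, and let $g$ equal $\tilde d$ on $U$ and vanish elsewhere. Put $f=f_g+f_{S\cap U,T\cap U}$, omitting the second term if $J$ has no cheap edges. Shrinking $S$ and $T$ preserves \eqref{cheapprice}. So \eqref{price}, \eqref{cheapprice}, and Lemma \ref{totalprice} give
\[\sum_{e\in J}\log\frac{f(e)}p\ge(1-o(1))\Pi\ge(1-\eps-o(1))\rho_*(K,\delta')mL.\]

On the other hand, $\sum f\le m+m'=o(mL)$. The function $f$ is determined by $U$ together with one of $O(L)$ labels on each vertex of $U$. Since $|U|\le\sqrt{dm}=o(m)$, inequality \eqref{sets} leaves only $\exp(o(mL))$ possibilities for $f$. Lemma \ref{chernoff}, with $A=\emptyset$, and a union bound now give
\[\Pr[X\ge(1+\delta)\mu_K]\le O(\exp(-\rho_*mL))+\exp\bigl(-(1-\eps-o(1))\rho_*(K,\delta')mL\bigr).\]
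Let $\eps\to0$, using the continuity in Lemma \ref{profiles}.
\end{proof}

\section{Proofs of Main Theorems}\label{finalsec}
\begin{proof}[Proof of Theorem \ref{main}]
The statement for $N(K,G)$ is the combination of Propositions \ref{upper} and \ref{lower}. For homomorphisms, note that every $H\subseteq K$ has $e(H)\le\Delta c(H)$ and $v(H)\ge2c(H)$, so $\gamma\le\Delta-2$. Thus $np^\Delta\to\infty$ implies \eqref{range}, and Proposition \ref{lower} applies with $X=\Hom(K,G)$. The other direction follows from $\Hom(K,G)\ge N(K,G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(1) Write $\beta_0=j/(a+j)$ with $a\ge2$ and $j\ge0$. Take a connected loopless $4$-regular multigraph on $a$ \emph{branch} vertices, and subdivide every edge once to form the \emph{short} paths. Join two branch vertices by $j$ new \emph{long} paths of length $3$.

A subgraph $H$ of minimum degree at least $2$ consists of $a'$ branch vertices, $i'$ short paths, and $j'$ long paths, and has $e(H)-v(H)=i'-a'+j'$. Consider a component of the multigraph formed by its branch vertices and short paths, with $a_1$ vertices and $i_1\le2a_1$ edges. One can match $\min(a_1,i_1)$ of its branch vertices to distinct midpoints. Moreover $i_1-a_1\le\min(a_1,i_1)$, with equality only for the whole multigraph. Adding the middle edges of the long paths to these matchings shows that $e(H)-v(H)\le c(H)$, with equality only if $H$ contains all the short paths.

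For such $H$ we have $c(H)=a+j'=e(H)-v(H)$, so $\gamma=1$. Weight $\frac14$ on the edges of short paths and weight $1$ on the middle edges is a maximum fractional matching, so only middle edges can be bad. The indicator function of the branch vertices is a profile making all $j'$ of them critical. Hence $\beta=j/(a+j)$.

(2) A subgraph with $i'$ short and $j'$ long paths has $e-v=i'+j'-2$ and $c\ge j'+\min(i',2)$, with equality if $i'\ge2$. So $\gamma=\frac34$, and only $K$ is contributing. Apply Lemma \ref{profiles}(1) to the matching with weight $\frac13$ on the edges of short paths and weight $1$ on the middle edges. A profile must be $0$ on the midpoints and $1$ on the branch vertices, and the ends of each middle edge may take any values with sum at most $1$. Therefore
\[Q_K=z^2u^2,\quad\text{where }u=2z+w+2r+s,\qquad\text{and}\qquad\ell=z+\tfrac w2+\tfrac{5r}8+\tfrac s8\ge\tfrac{3z}4+\tfrac u8.\]
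By AM--GM, the minimum of $\ell$ subject to $zu\ge\sqrt\delta$ is $\sqrt{3/8}\,\delta^{1/4}$, attained with $w=r=0$ and $s=4z$. Gunby's constant is the minimum with $r=s=0$. There $\ell=u/2$ and $u\ge2z$, which gives $\sqrt{1/2}\,\delta^{1/4}$.

(3) Call $2c(H)-e(H)+v(H)$ the \emph{slack} of $H$. A subgraph of $K_5$ containing a cycle has slack at least $2$, except for $K_5$ (slack $0$) and $K_5$ minus an edge (slack $1$). A subgraph of $K_{2,6}$ with $2$-core $K_{2,i}$ has slack $6-i$. Adding the bridge lowers the total slack by at most $1$.

So a subgraph of minimum degree at least $2$ that uses the bridge and has slack at most $0$ must contain $K_5$ minus an edge, and also $K_{2,5}$. It then has $c=5$ and $e-v\le10$, with equality only for $K$. Hence $\gamma=2$. The contributing subgraphs other than $K$ are $K_5$, $K_{2,6}$, and their union, none of which has a bad edge. In $K$ only the bridge can be bad. It is critical for the profile equal to $\frac12$ on $K_5$, to $1$ on the smaller side of $K_{2,6}$, and to $0$ elsewhere. Thus $\beta=\frac15$.
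\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $Q_K=z^2$, so the formula predicts the rate $(\sqrt\delta\,h+o(1))dL=(\sqrt{3/2}+o(1))dL$. Also $\mu_K=(h^2+o(1))d^t$.

Fix $\eta>0$ with $2(1-\eta)^t>\frac32$, and put $k=\lfloor(1-\eta)d\rfloor$. Consider the $\binom{n-2}k$ graphs $F\cong K_{2,k}$ whose smaller side is $\{1,2\}$. By Lemma \ref{switch}, each appears with probability at least $(\eta^2p/2)^{2k}$, and
\[\E[N(K,G)\mid F\subseteq G]\ge(1-o(1))\mu_K+(2-o(1))k^t\ge(1+\delta+\Omega(1))\mu_K.\]
So, given $F\subseteq G$, the upper tail event has probability $\Omega(p^{2t})$. A $d$-regular graph contains at most $2^d$ of the graphs $F$. The upper tail probability is therefore at least
\[\Omega(p^{2t})\,2^{-d}\binom{n-2}k(\eta^2p/2)^{2k}\ge\exp(-(1+o(1))dL),\]
which contradicts the prediction.
\end{proof}

\end{document}
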